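\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\chiDP}{\chi_{\mathrm{DP}}}

\title{An Asymptotically Tight $t^2\log t$ Bound for the Size of\\
Highly Connected $K_t$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin proved that every dense $K_t$-minor-free graph contains a highly connected
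subgraph on $O(t\log t)$ vertices. We prove that a highly connected
$K_t$-minor-free graph is itself small. For every $\eps>0$ there is a constant
$C$ such that every $Ct$-connected $K_t$-minor-free graph has at most
\[
  t^2(\log t)^{1+\eps}
\]
edges. Once the connectivity is at least $Ct(\log\log t)^2$, the bound becomes
$O(t^2\log t)$, which is best possible up to a constant factor. This answers a
question of Norin and Postle and matches their lower bound. As a consequence,
every $K_t$-minor-free graph has a nonempty set of at most $t(\log t)^{1+\eps}$
vertices with only $O(t)$ neighbors. In particular, the correspondence coloring
version of the Linear Hadwiger Conjecture reduces to graphs of this order.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. We write $v(G)$ and
$e(G)$ for the numbers of vertices and edges of $G$, and $d(G):=e(G)/v(G)$ for
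its density.

The Linear Hadwiger Conjecture states that $K_t$-minor-free graphs are
$O(t)$-colorable. It was recently proved by Norin and Steiner~\cite{NS}, and its
list version by OpenAI~\cite{OpenAI}; see Postle and Wood~\cite{PW} for the
history and for explicit constants. These proofs build on the work of Delcourt
and Postle~\cite{DP}, in which large graphs are studied through their small,
highly connected subgraphs. Lin~\cite{Lin} found the right order for such
subgraphs.

\begin{theorem}[Lin~\cite{Lin}]\label{thm:lin}
There is a constant $C_{\ref{thm:lin}}$ such that, for all integers
$k\geq t\geq3$, every $K_t$-minor-free graph of density at least
$C_{\ref{thm:lin}}k$ has a nonempty $k$-connected subgraph on at most
$C_{\ref{thm:lin}}^2t\log t$ vertices.
\end{theorem}

Theorem~\ref{thm:lin} finds one small piece, but it does not limit the number of
pieces that can be joined to each other. It is natural to ask whether a highly
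connected $K_t$-minor-free graph must be small as a whole. B\"ohme,
Kawarabayashi, Maharry and Mohar~\cite{BKMM} showed that every
$\lceil\frac{31}{2}(t+1)\rceil$-connected $K_t$-minor-free graph has at most
$N(t)$ vertices. Their argument uses the Graph Minor Structure Theorem and gives
no usable value of $N(t)$. Norin and Postle obtained a good bound at much higher
connectivity, and asked how far it extends.

\begin{theorem}[Norin--Postle~\cite{NP}]\label{thm:np-upper}
For $1/4<\beta\leq1/2$ and $\eps>0$ there is a constant $C$ such that every
$Ct(\log t)^\beta$-connected $K_t$-minor-free graph has at most
$t(\log t)^{3-5\beta+\eps}$ vertices.
\end{theorem}

\begin{question}[Norin--Postle~{\cite[Section~8]{NP}}]\label{q:np}
For which $\beta>0$ do all $K_t$-minor-free graphs of connectivity
$\Omega(t(\log t)^\beta)$ have at most $t(\log t)^{O(1)}$ vertices?
\end{question}

We show that the answer is all $\beta>0$, and that linear connectivity is
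already enough. We also determine the exponent of the logarithm. The results are
most naturally stated for the number of edges.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an integer $C_{\ref{thm:main}}\geq2$ such that, for
every integer $t\geq3$, every $C_{\ref{thm:main}}t$-connected $K_t$-minor-free
graph $G$ satisfies
\[
  e(G)\leq t^2(\log t)^{1+\eps}.
\]
In particular, $v(G)\leq t(\log t)^{1+\eps}$.
\end{theorem}

\begin{theorem}\label{thm:tight}
There is an integer $C_{\ref{thm:tight}}\geq1$ such that the following holds for
all integers $t\geq3$ and $k\geq C_{\ref{thm:tight}}t(\log\log t)^2$. Every
$k$-connected $K_t$-minor-free graph $G$ satisfies
\[
  e(G)\leq C_{\ref{thm:tight}}t^2\log t,
  \qquad\text{and hence}\qquad
  v(G)\leq\frac{2C_{\ref{thm:tight}}t^2\log t}{k}.
\]
\end{theorem}

Norin and Postle~\cite[Section~5]{NP} showed that there is a constant $\eta>0$
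such that, for large $t$ and all $k\leq\eta t\sqrt{\log t}$, some $k$-connected
$K_t$-minor-free graph has at least $\eta t^2\log t/k$ vertices. So
Theorem~\ref{thm:tight} is best possible up to a constant factor, and for each
$0<\beta<1/2$ the largest order in Question~\ref{q:np} is
$\Theta(t(\log t)^{1-\beta})$. Likewise, the exponent $1+\eps$ in
Theorem~\ref{thm:main} cannot be replaced by a number less than $1$. We have not
been able to remove $\eps$ at linear connectivity, and we make no attempt to
optimize constants.

The two theorems give a simple description of all $K_t$-minor-free graphs. They
can be taken apart by repeatedly deleting a small set that has few neighbors.

\begin{corollary}\label{cor:structure}
Let $t\geq3$ and let $G$ be a nonempty $K_t$-minor-free graph.
\begin{enumerate}
\item For every $\eps>0$, some nonempty set of at most $t(\log t)^{1+\eps}$
vertices of $G$ has at most $6C_{\ref{thm:main}}t$ neighbors outside it.
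\item For every integer $k\geq C_{\ref{thm:tight}}t(\log\log t)^2$, some nonempty
set of at most $\max\{1,2C_{\ref{thm:tight}}t^2\log t/k\}$ vertices of $G$ has at
most $6k$ neighbors outside it.
\end{enumerate}
\end{corollary}

Lin~\cite{Lin} reduced the Linear Hadwiger Conjecture to graphs of order
$O(t\log^2t)$. Corollary~\ref{cor:structure} lowers this order, and it applies
equally to list coloring and to the correspondence chromatic number $\chiDP$ of
Dvo\v r\'ak and Postle~\cite{DvP}. To our knowledge, it is open whether
$\chiDP(G)=O(t)$ for $K_t$-minor-free graphs. The earlier reductions divide the
colors among parts of the graph, and this is not possible for $\chiDP$.

\begin{corollary}\label{cor:dp}
Let $t\geq3$, let $\eps>0$, and let $G$ be a $K_t$-minor-free graph with clique
number $\omega$. Then
\[
  \chiDP(G)\leq6C_{\ref{thm:main}}t+
  \max\bigl\{\chiDP(H):H\subseteq G,\ v(H)\leq t(\log t)^{1+\eps}\bigr\}.
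\]
Moreover, $\chiDP(G)=O\bigl(t(\log\log t)^2+t\sqrt{\omega\log\log t}\bigr)$.
\end{corollary}

Following Norin, Postle and Song~\cite{NPS}, we build a $K_t$ minor by linking
many smaller clique minors. In~\cite{NPS} all the links are found at once, which
requires connectivity $t(\log t)^{1/4}$. Delcourt and Postle~\cite{DP} build the
minor in stages, and they use the chromatic number to recover connectivity
between stages. We have no chromatic number to use. Instead we prove a linking
theorem, Theorem~\ref{thm:linking}, which combines $O(J^{2+\delta})$ minors of
order $t/J$ into a $K_t$ minor with connectivity only $O(t)$. Its main ingredient
is a dichotomy for families of disjoint connected sets. Either the family can be
shared out among many disjoint groups of terminals, or its members can be merged
into far fewer sets that still meet many terminals. The same dichotomy also
supplies the small minors.

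Section~\ref{sec:merging} proves the dichotomy and Section~\ref{sec:linking} the
linking theorem. Theorems~\ref{thm:main} and~\ref{thm:tight} are proved in
Sections~\ref{sec:main} and~\ref{sec:tight}, and the corollaries in
Section~\ref{sec:cor}.

\section{Preliminaries}

We write $[m]:=\{1,\ldots,m\}$. A \emph{connected set} is a nonempty set of
vertices that induces a connected subgraph. Two disjoint sets are
\emph{adjacent} if some edge joins them. Thus a $K_t$ minor is given by $t$
pairwise disjoint, pairwise adjacent connected sets, its \emph{branch sets}.
Disjoint paths are vertex-disjoint, and a path may have just one vertex. We use
Menger's theorem and the Chernoff bounds freely.

We need two bounds on the density of $K_t$-minor-free graphs. The first is in the
explicit form given in~\cite[Theorem~4.3]{DP}.

\begin{theorem}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:kt}
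For $t\geq2$, every nonempty $K_t$-minor-free graph has density less than
$30t\sqrt{\log t}$.
\end{theorem}

\begin{theorem}[Norin--Postle~\cite{NP}]\label{thm:bip}
There is a constant $C_{\ref{thm:bip}}\geq1$ such that, for $t\geq3$, a
$K_t$-minor-free bipartite graph with parts of sizes $p$ and $q$ has at most
$C_{\ref{thm:bip}}t\sqrt{\log t}\sqrt{pq}+(t-2)(p+q)$ edges.
\end{theorem}

We also use two results on connectivity.

\begin{theorem}[Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and
Kuhn~\cite{CGGHK}]\label{thm:sample}
There is a constant $c_{\ref{thm:sample}}>0$ with the following property. Let $G$
be a $k$-connected graph on $n$ vertices, and let $S$ contain each vertex
independently with probability $p$, where $c_{\ref{thm:sample}}kp^2\geq\log n$.
Then $G[S]$ has connectivity at least $c_{\ref{thm:sample}}kp^2$ with probability
at least $1-1/n$.
\end{theorem}

A set $T$ of vertices is \emph{$k$-element-connected} if any two of its vertices
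are joined by $k$ paths that pairwise share no edge and no vertex outside $T$.

\begin{theorem}[Hind--Oellermann~\cite{HO}; see also~\cite{CK}]\label{thm:ho}
If $T$ is $k$-element-connected in $G$ and $uv$ is an edge with $u,v\notin T$,
then $T$ is $k$-element-connected in $G-uv$ or in $G/uv$.
\end{theorem}

The last two results are used only for the corollaries.

\begin{lemma}[Norin--Postle~{\cite[Section~7]{NP}}]\label{lem:coboundary}
Let $k\geq1$. Every nonempty graph $G$ of minimum degree at least $6k$ has a
nonempty vertex set $X$ with the following properties. The set $Y$ of neighbors
of $X$ outside $X$ has size at most $3k$, and there is a matching $M$ from $Y$
into $X$, covering $Y$, such that $G[X\cup Y]/M$ is $k$-connected.
\end{lemma}

\begin{theorem}[Bernshteyn~\cite{Bernshteyn}]\label{thm:bern}
For $r\geq4$ and $\Delta\geq3$, every $K_r$-free graph $G$ of maximum degree at
most $\Delta$ satisfies $\chiDP(G)=O(r\Delta\log\log\Delta/\log\Delta)$, with an
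absolute implied constant.
\end{theorem}

\section{Merging connected sets}\label{sec:merging}

In this section $\Gamma$ is a graph and $T$ is a nonempty finite set of
\emph{terminals}. We treat two kinds of terminals together.
\begin{itemize}
\item \emph{Clique terminals.} Each $x\in T$ comes with a clique $Q_x$ of
$\Gamma$, and the cliques may overlap. A set \emph{meets} $x$ if it intersects
$Q_x$. Disjoint sets that meet the same terminal are therefore adjacent.
\item \emph{Vertex terminals.} Here $T\subseteq V(\Gamma)$, and a set
\emph{meets} $x$ if it contains a neighbor of $x$.
\end{itemize}
A set \emph{serves} $U\subseteq T$ if it meets at least $0.99|U|$ terminals of
$U$.

For positive reals $d$ and $r$, a \emph{$(d,r)$-system on $T$} is a family of at
most $d|T|/r$ pairwise disjoint connected sets, called \emph{hubs}, such that
every terminal is met by at least $d$ hubs. For vertex terminals we also require
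that the hubs avoid $T$ and that $r\geq200d$. An average hub meets at least $r$
terminals, so $r\leq|T|$.

The first lemma merges hubs so that the new sets agree on which terminals belong
together. It resembles sprinkling arguments in percolation: each merger lowers
the number of clusters, so only a few hubs are needed for mergers. Put
$c_0:=1/40000$.

\begin{lemma}\label{lem:merge}
Suppose that there is a $(d,r)$-system on $T$ with $d\geq10^4$ and $r\geq100$,
and put $b:=\lfloor r/10\rfloor$. Then there are pairwise disjoint sets
$U_1,\ldots,U_g\subseteq T$ of size $b$, with $gb\geq|T|/2$, and a family $\cK$
of pairwise disjoint connected sets, such that each $U_j$ is served by at least
$c_0d$ members of $\cK$. Each member of $\cK$ is a union of hubs and, in the case
of vertex terminals, of terminals outside $U_1\cup\cdots\cup U_g$.
\end{lemma}

\begin{proof}
Put $m:=|T|$, $d':=\lfloor d/2\rfloor\geq0.49d$ and $s:=\lfloor d/10^4\rfloor$.
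Let each terminal select $2d'$ hubs that meet it. The \emph{weight} of a hub is
the number of terminals that select it, so the total weight is at most $dm$.
Order the hubs by nonincreasing weight. Among the hubs selected by a terminal
$x$, call the first $d'$ \emph{early} for $x$ and the last $d'$ \emph{late} for
$x$.

Independently, make each hub a \emph{seed} with probability $1/200$, and give
each seed a uniformly random color in $[s]$. A color \emph{covers} $x$ if some
seed of that color is early for $x$. A given color fails to cover $x$ with
probability at most $\exp(-d'/(200s))\leq\mathrm e^{-24}$. By Markov's
inequality, we can fix an outcome in which
\begin{itemize}
\item the seeds have total weight at most $0.015dm$; and
\item all but at most $m/100$ terminals are covered by all but at most $s/200$
colors.
\end{itemize}
Whenever $i$ covers $x$, fix a seed $\sigma_i(x)$ of color $i$ that is early for
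$x$.

Initially each seed is a \emph{cluster} of its own color. Process the other hubs
in order. When we reach a hub $A$, we look for a color $i$ and unused terminals
$x,y$ such that $A$ is late for both, $i$ covers both, and $\sigma_i(x)$ and
$\sigma_i(y)$ lie in different clusters. If they exist, we replace these two
clusters by their union with $A$, and we call $A$ a \emph{merger}. In the case of
vertex terminals we also add $x$ and $y$ to the new cluster and declare them
used. Clique terminals are never used. In both cases the clusters remain
connected and pairwise disjoint. Let $\cK$ be the final family of clusters.

The seeds $\sigma_i(x)$ and $\sigma_i(y)$ above precede $A$. So, for every $j$,
each merger among the first $j$ hubs lowers the number of clusters that contain a
seed among the first $j$ hubs. Hence the first $j$ hubs include at least as many
seeds as mergers. Since the weights are nonincreasing, the mergers have total
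weight at most $0.015dm$. In the case of vertex terminals, at most
$2dm/r\leq m/100$ terminals are used.

Call a hub \emph{idle} if it is neither a seed nor a merger. Let $T_1$ be the set
of unused terminals that are covered by all but at most $s/200$ colors. Then
$|T_1|\geq0.98m$. Choose a maximal family of pairwise disjoint sets
$U_1,\ldots,U_g\subseteq T_1$ of size $b$ such that, for each $j$, some idle hub
is late for every terminal of $U_j$. Let $T_2$ be the set of remaining terminals
of $T_1$. Each idle hub is late for fewer than $b$ terminals of $T_2$, and the
other hubs have total weight at most $0.03dm$. Therefore
\[
  0.49d\,|T_2|\leq b\cdot\frac{dm}{r}+0.03dm\leq0.13dm.
\]
Thus $|T_2|\leq0.27m$, and $gb\geq m/2$.

Fix $j$, and let $A$ be an idle hub that is late for all of $U_j$. Since $A$ did
not become a merger, for each color $i$ the seeds $\sigma_i(x)$ with $x\in U_j$
all lie in one cluster. This cluster meets every terminal of $U_j$ covered by
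$i$. As $U_j\subseteq T_1$, at least $s/2$ colors fail to cover at most $b/100$
terminals of $U_j$. So at least $s/2\geq c_0d$ clusters serve $U_j$.
\end{proof}

One cluster may serve many of the sets $U_j$. If this happens too often, then the
clusters form a better system. Put $c:=10^{-6}$.

\begin{lemma}\label{lem:dichotomy}
Suppose that there is a $(d,r)$-system on $T$ with $r\geq100$. Let $\gamma\geq1$
and $\alpha,\beta\in(0,c]$ satisfy $\alpha\beta\leq c^2/\gamma$ and
$\alpha d\geq1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There are at least $\beta|T|/r$ pairwise disjoint sets $U\subseteq T$
of size $\lfloor r/10\rfloor$, each served by $\lceil\alpha d\rceil$
\emph{private} connected sets. The private sets, taken over all $U$, are pairwise
disjoint.
\item[(b)] There is a $(cd,\gamma r)$-system on a set $T'\subseteq T$ with
$|T'|\geq|T|/8$.
\end{enumerate}
The private sets in \textup{(a)} and the hubs in \textup{(b)} are members of the
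family $\cK$ from Lemma~\ref{lem:merge}, and the sets $U$ are among
$U_1,\ldots,U_g$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:merge}, and put $m:=|T|$. As long as possible, take a set
$U_j$ that has no private sets yet and is served by $\lceil\alpha d\rceil$
unassigned members of $\cK$, and assign those members to it. Suppose that (a)
fails. Then fewer than $\beta m/r$ sets $U_j$ received private sets, so at most
$2\alpha\beta dm/r$ members of $\cK$ were assigned. Since $g\geq5m/r$, at least
$g/2$ of the sets $U_j$ received nothing.

Each such $U_j$ is served by at least $c_0d-\alpha d\geq c_0d/2$ assigned
members. Each of these misses at most $b/100$ terminals of $U_j$. Hence at least
$b/2$ terminals of $U_j$ are met by at least $c_0d/4\geq cd$ assigned members.
Let $T'$ be the set of all these terminals. Then $|T'|\geq gb/4\geq m/8$, and the
number of assigned members is at most
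\[
  \frac{16c^2d|T'|}{\gamma r}\leq\frac{cd\,|T'|}{\gamma r}.
\]
So the assigned members form the system required in (b).
\end{proof}

\section{Linking small minors}\label{sec:linking}

All terminals in this section are clique terminals. An \emph{$(s,a)$-scheme} on
$T$ consists of pairwise disjoint connected sets $X_1,\ldots,X_s$ and sets
$I_x\subseteq[s]$, for $x\in T$, such that
\begin{itemize}
\item $|I_x|\leq a$, and $X_i$ meets $x$ for every $i\in I_x$; and
\item any two elements of $[s]$ lie in a common set $I_x$.
\end{itemize}
In our application each terminal will be able to make any $a$ of the sets meeting
it pairwise adjacent, so a $(t,a)$-scheme will give a $K_t$ minor. Counting pairs
shows that such a scheme needs about $(t/a)^2$ terminals or more. We prove that
slightly more than this is enough.

\begin{theorem}\label{thm:linking}
For every $\delta\in(0,1]$ there are integers $L$ and $t_0$ such that the
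following holds. Let $t\geq t_0$ and $t/\log t\leq a\leq t$ be integers. Suppose
that $|T|\geq L(t/a)^{2+\delta}$ and that any two of the cliques $Q_x$ are joined
by $Lt$ disjoint paths in $\Gamma$. Then there is a $(t,a)$-scheme on $T$.
\end{theorem}

We need three lemmas. A family $\cE$ of pairwise disjoint connected sets
\emph{$k$-connects} $T$ if, for every partition of $T$ into two nonempty parts,
at least $k$ members of $\cE$ meet terminals in both parts. The use of
Theorem~\ref{thm:ho} and of random colorings in the first two lemmas follows
Cheriyan and Salavatipour~\cite{CS}.

\begin{lemma}\label{lem:reduce}
If any two of the cliques $Q_x$ are joined by at least $k$ disjoint paths, then
some family $k$-connects $T$. Conversely, if $\cE$ $k$-connects $T$, then any two
of the cliques are joined by at least $k$ disjoint paths within the union of the
members of $\cE$.
\end{lemma}

\begin{proof}
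Add each $x\in T$ to $\Gamma$ as a new vertex with neighborhood $Q_x$. Then $T$
is $\lceil k\rceil$-element-connected. Apply Theorem~\ref{thm:ho} until no edge
has both ends outside $T$. The vertices outside $T$ now correspond to pairwise
disjoint connected sets of $\Gamma$. Given a partition of $T$, take
$\lceil k\rceil$ element-disjoint paths between terminals in different parts.
Each path contains a vertex outside $T$ with neighbors in both parts, and these
vertices are distinct. This proves the first statement.

For the second, let $Z$ be a set of fewer than $k$ vertices. The members of $\cE$
that avoid $Z$ still $1$-connect $T$. The union of those that meet a terminal is
therefore connected, and it intersects every $Q_x$. So $Z$ separates no two of
the cliques, and Menger's theorem applies.
\end{proof}

\begin{lemma}\label{lem:start}
For every $r\geq1$ there is $K(r)$ such that the following holds. If $\cE$
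$k$-connects $T$, where $k\geq K(r)$ and $|T|\geq16r$, then there is a
$(k/K(r),r)$-system on at least half of the terminals whose hubs are unions of
members of $\cE$.
\end{lemma}

\begin{proof}
Choose a positive integer $j$ with $0.7^j\leq1/(16r)$, and put $K(r):=4j$,
$m:=|T|$ and $s:=\lfloor k/j\rfloor$. A subfamily of $\cE$ defines a graph on
$T$, in which two terminals are joined if some member meets both. Suppose that
this graph has $f\geq2$ components, and add each member of $\cE$ independently
with probability $1/k$. Each component is joined to another with probability at
least $1-1/\mathrm e$, so the expected new number of components is at most
$0.7f$. Thus the expectation of $f-1$ drops by a factor of at least $0.7$.

Color the members of $\cE$ independently and uniformly with $s$ colors. As
$1/s\geq j/k$, each color class can be coupled to contain $j$ independent samples
of density $1/k$. Hence, for some coloring, the $s$ graphs have at most
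\[
  s(1+0.7^jm)\leq\frac{sm}{8r}
\]
components in total. For each color and each component with at least two
terminals, take as a hub the union of the members of that color that meet the
component. The hubs are connected and pairwise disjoint. At most $m/4$ terminals
are isolated in more than $s/2$ of the graphs. The set $T'$ of the other
terminals has size at least $m/2$, and each of them is met by at least
$s/2\geq k/K(r)$ hubs. The number of hubs is at most
$sm/(8r)\leq(k/K(r))|T'|/r$.
\end{proof}

\begin{lemma}\label{lem:design}
Let $U$ be a set of $b\geq100$ terminals, and let $a\geq2$ and $s$ be positive
integers with $s\leq\frac a6\sqrt{b/\log b}$. If $U$ is served by at least $3s$
pairwise disjoint connected sets, then some $s$ of them form an $(s,a)$-scheme on
$U$ and all meet a common terminal of $U$.
\end{lemma}

\begin{proof}
Put $w:=\lceil\log b\rceil$ and $z:=\lfloor\sqrt{b/w}\rfloor$. Then
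$z\geq\frac12\sqrt{b/\log b}$, so $s\leq z\lfloor a/2\rfloor$. Choose pairwise
disjoint sets $B_{ij}\subseteq U$ of size $w$, for $1\leq i\leq j\leq z$,
uniformly at random. Call a serving set \emph{good} if it meets more than half of
the terminals of every $B_{ij}$. A serving set fails to be good with probability
at most
\[
  b\cdot2^w\cdot100^{-w/2}=b\,5^{-w}\leq\tfrac12.
\]
So we can fix the sets $B_{ij}$ such that at least $3s/2$ serving sets are good.
Some terminal is met by at least $99\%$ of the good sets. Let $X_1,\ldots,X_s$ be
good sets that meet it.

Partition $[s]$ into sets $P_1,\ldots,P_z$ of size at most $\lfloor a/2\rfloor$.
For $x\in B_{ij}$, let $I_x$ be the set of $h\in P_i\cup P_j$ such that $X_h$
meets $x$. For all other $x$, put $I_x:=\varnothing$. Any two good sets meet a
common terminal of every $B_{ij}$, so this is an $(s,a)$-scheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linking}]
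Put $\sigma:=\delta/11$, $\ell:=\lceil4/\sigma\rceil$ and $\theta:=8^{-\ell}/2$.
Choose $R_0\geq1000$ such that, whenever $J\geq1$ and $r\geq R_0J^{2+\sigma}$,
the integer $b=\lfloor r/10\rfloor$ satisfies $b/\log b\geq36J^2$. Put
$R_1:=4R_0/(\theta^2c^\ell)$. Choose $r_0\geq1000$ such that
\begin{equation}\label{eq:r0}
  \left(\frac{49\log b}{b}\right)^{1+\delta/2}\leq\frac{c\theta}{r}
  \qquad\text{whenever }r\geq r_0\text{ and }b=\lfloor r/10\rfloor.
\end{equation}
Next choose $J_0$ large in terms of these constants, and put
$L_1:=16\max\{r_0,R_0J_0^3\}$. Finally choose $L_2$, and then $t_0$, sufficiently
large.

Write $J:=t/a$, so that $1\leq J\leq\log t$, and put
\[
  k(J):=L_2t\,(2-J^{-\sigma}).
\]
We prove the following statement by downward induction on $a$: if
$|T|\geq L_1J^{2+\delta}$ and any two of the cliques are joined by at least
$k(J)$ disjoint paths, then there is a $(t,a)$-scheme on $T$. The theorem follows
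with any integer $L\geq\max\{L_1,2L_2\}$.

Put $k:=k(J)$, so that $L_2t\leq k\leq2L_2t$. By discarding terminals, assume
that $m:=|T|=\lceil L_1J^{2+\delta}\rceil$. Lemma~\ref{lem:reduce} gives a family
$\cE$ that $k$-connects $T$.

\begin{claim}\label{clm:win}
If a nonempty subset of $T$ has a $(d,r)$-system with $d\geq3t/c_0$ and
$r\geq R_0J^{2+\sigma}$, then there is a $(t,a)$-scheme on $T$.
\end{claim}

\begin{proof}
Lemma~\ref{lem:merge} gives a set of $b=\lfloor r/10\rfloor$ terminals that is
served by $3t$ pairwise disjoint connected sets. The choice of $R_0$ gives
$t\leq\frac a6\sqrt{b/\log b}$. Apply Lemma~\ref{lem:design} with $s=t$.
\end{proof}

If $J<J_0$, then Lemma~\ref{lem:start} with $r=R_0J_0^3$ gives a system as in
Claim~\ref{clm:win}, because $L_2$ is large. So assume that $J\geq J_0$.

Put $q:=\lceil J^{2\sigma}\rceil$, and split $\cE$ uniformly at random into
families $\cE_1,\ldots,\cE_q$. There are fewer than $2^m$ partitions of $T$ into
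two parts. Moreover $m=O(\log^3t)$ and $k/q\geq t/\log t$. By the Chernoff bound,
we may therefore assume that, for every $\nu\in[q]$,
\begin{equation}\label{eq:split}
  \cE_\nu\text{ $\tfrac{k}{2q}$-connects }T
  \qquad\text{and}\qquad
  \cE\setminus\cE_\nu\text{ $k(1-\tfrac2q)$-connects }T.
\end{equation}
Put $d_0:=k/(2qK(r_0))$ and $R:=R_1J^{2+\sigma}$. For each $\nu$,
Lemma~\ref{lem:start} applied to $\cE_\nu$ gives a $(d_0,r_0)$-system on at least
$m/2$ terminals. Starting from it, apply Lemma~\ref{lem:dichotomy} repeatedly,
with
\[
  \gamma:=J^\sigma,\qquad\alpha:=c/\gamma,\qquad\beta:=c.
\]
Stop when outcome (a) occurs, or when the current $(d,r)$-system has $r\geq R$.
As $\gamma^\ell\geq J^4\geq R$, there are at most $\ell$ applications. So every
system that occurs has $c^\ell d_0\leq d\leq d_0$ and at least $\theta m$
terminals. In particular $\alpha d\geq1$ throughout, since $t$ is large. All sets
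constructed are unions of members of $\cE_\nu$.

Suppose first that (a) never occurs. For each $\nu$ we then have at most
$d_0m/R$ hubs, and at least $\theta m$ terminals that are each met by at least
$c^\ell d_0$ of them. By averaging, at least $\theta m/2$ terminals have this
property for at least $\theta q/2$ values of $\nu$. Hubs for different values of
$\nu$ are disjoint, and there are at most $qd_0m/R$ hubs in total. Together they
form a $(d^*,r^*)$-system with
\[
  d^*=\frac{\theta qc^\ell d_0}{2}=\frac{\theta c^\ell k}{4K(r_0)}\geq\frac{3t}{c_0},
  \qquad
  r^*=\frac{\theta^2c^\ell R}{4}=R_0J^{2+\sigma}.
\]
Claim~\ref{clm:win} completes the proof in this case.

Suppose now that (a) occurs for some $\nu$, at a $(d,r)$-system with
$r_0\leq r<R$. We obtain pairwise disjoint sets $U_1,\ldots,U_{m'}$ of
$b=\lfloor r/10\rfloor$ terminals, where $m'\geq c\theta m/r$. The number of
private sets of each $U_j$ is at least
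\[
  \frac{c^{\ell+1}d_0}{J^\sigma}\geq
  \frac{c^{\ell+1}k}{4K(r_0)J^{3\sigma}}\geq3tJ^{-3\sigma}.
\]
Put
\[
  a':=\left\lfloor\min\left\{\frac a6\sqrt{\frac{b}{\log b}},\
  tJ^{-3\sigma}\right\}\right\rfloor,
  \qquad J':=\frac{t}{a'}.
\]
By Lemma~\ref{lem:design}, each $U_j$ has an $(a',a)$-scheme whose connected sets
$Y^j_1,\ldots,Y^j_{a'}$ are private sets of $U_j$ and all meet one terminal
$x_j\in U_j$. Denote its index sets by $I'_x$, for $x\in U_j$.

\begin{claim}\label{clm:next}
We have $1\leq J'\leq J/2$, $m'\geq L_1(J')^{2+\delta}$ and
$k(1-2/q)\geq k(J')$.
\end{claim}

\begin{proof}
Clearly $a'\leq t$. If the first term attains the minimum, then
$J'\leq7J\sqrt{\log b/b}$. In this case~\eqref{eq:r0} gives $J'\leq J/2$ and
\[
  L_1(J')^{2+\delta}\leq m\left(\frac{49\log b}{b}\right)^{1+\delta/2}
  \leq\frac{c\theta m}{r}\leq m'.
\]
If the second term attains the minimum, then $J'\leq2J^{3\sigma}\leq J/2$. Since
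$r<R$ and $J\geq J_0$,
\[
  m'\geq\frac{c\theta}{R_1}L_1J^{10\sigma}\geq8L_1J^{9\sigma}
  \geq L_1(J')^{2+\delta}.
\]
In both cases, using $J\geq J_0$ once more,
\[
  k(J)-k(J')\geq L_2t(2^\sigma-1)J^{-\sigma}\geq4L_2tJ^{-2\sigma}\geq\frac{2k}{q}.
  \qedhere
\]
\end{proof}

Let $\Gamma'$ be the subgraph of $\Gamma$ induced by the union of the members of
$\cE\setminus\cE_\nu$. It is disjoint from all the sets $Y^j_h$. Give $\Gamma'$
the terminals $x_1,\ldots,x_{m'}$, with cliques $Q_{x_j}\cap V(\Gamma')$.
By~\eqref{eq:split}, Lemma~\ref{lem:reduce} and Claim~\ref{clm:next}, the
induction hypothesis applies to $a'$ in $\Gamma'$. It gives a $(t,a')$-scheme
with connected sets $X_1,\ldots,X_t$ and index sets $I''_1,\ldots,I''_{m'}$.

For each $j$, choose an injection $\iota_j\colon I''_j\to[a']$, and add
$Y^j_{\iota_j(i)}$ to $X_i$ for every $i\in I''_j$. Both sets meet $x_j$, so the
enlarged sets $X_i$ are connected. They are also pairwise disjoint. For
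$x\in U_j$ put $I_x:=\{i\in I''_j:\iota_j(i)\in I'_x\}$, and put
$I_x:=\varnothing$ for all other $x$. Any two elements of $[t]$ lie in a common
$I''_j$, and hence in a common $I_x$ with $x\in U_j$. This is a $(t,a)$-scheme on
$T$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We split the graph into two parts. Lemma~\ref{lem:dichotomy} finds many small
minors in one part, and Theorem~\ref{thm:linking} links them through the other.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\leq1$. Put $\delta:=\eps/4$ and
$\ell:=\lceil24/\eps\rceil$, and let $L$ be given by Theorem~\ref{thm:linking}.
Choose an integer $C_1$ that is large in terms of $L$ and $\ell$, and put
$k_0:=C_1t$. Then choose $C:=C_{\ref{thm:main}}$ sufficiently large. By
Theorem~\ref{thm:kt}, a large choice of $C$ makes the theorem vacuous for bounded
$t$. So we may assume that $t$ is large in terms of $\eps$ and $C_1$.

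Suppose that $G$ is $Ct$-connected and $K_t$-minor-free, and that
$e(G)>t^2(\log t)^{1+\eps}$.

\begin{claim}\label{clm:pieces}
There are pairwise disjoint $k_0$-connected subgraphs $H_1,\ldots,H_M$ of $G$,
with $M\leq\lceil\log^3t\rceil$, whose union $H$ satisfies
$v(H)\leq t\log^6t$ and $e(H)\geq t^2(\log t)^{1+\eps}$.
\end{claim}

\begin{proof}
Put $n:=v(G)$. If $n\leq t\log^6t$, take $H_1:=G$. Otherwise, let $W$ be any set
of $O(t\log^4t)$ vertices. By Theorem~\ref{thm:bip}, at most $2tn$ edges join $W$
to the rest of $G$. Hence $2e(G-W)\geq Ctn/2-2tn$, and so
$d(G-W)\geq Ct/8\geq C_{\ref{thm:lin}}k_0$. We can therefore apply
Theorem~\ref{thm:lin} repeatedly, and obtain $\lceil\log^3t\rceil$ pairwise
disjoint $k_0$-connected subgraphs of order $O(t\log t)$. Each has at least
$k_0^2/2\geq t^2$ edges.
\end{proof}

For $k\in\{k_0,2k_0,4k_0,\ldots\}$, let $F_k$ be the largest subgraph of $H$ in
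which every vertex has degree at least $k$. Then $F_{k_0}=H$, and $F_{2k}$ is
obtained from $F_k$ by repeatedly deleting a vertex of degree less than $2k$.
Hence $e(H)\leq\sum_k2k\,v(F_k)$. By Theorem~\ref{thm:kt}, at most $\log\log t$
of the graphs $F_k$ are nonempty. So there is $k\geq k_0$ such that $F:=F_k$
satisfies
\begin{equation}\label{eq:core}
  k\,v(F)\geq\frac{t^2(\log t)^{1+\eps}}{2\log\log t}.
\end{equation}

\begin{claim}\label{clm:partition}
There is a partition of $V(H)$ into sets $W_0,W_1,W_2$ such that
\begin{enumerate}
\item every vertex of $H$ has at least $Lt$ neighbors in $W_0$;
\item any two subsets of $W_0$ of size $Lt$ are joined by $Lt$ disjoint paths in
$G_0:=G-(W_1\cup W_2)$; and
\item the set $T:=V(F)\cap W_2$ has size at least $2v(F)/5$, and the singletons
of $V(F)\cap W_1$ form a $(k/2000,k/10)$-system in $F$ on the vertex terminals
$T$.
\end{enumerate}
\end{claim}

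\begin{proof}
Place each vertex of $H$ independently in $W_0$, $W_1$ or $W_2$, with
probabilities $0.5$, $0.001$ and $0.499$. By the Chernoff bound, the following
hold with probability $1-o(1)$: property~1 holds, every vertex of $F$ has at
least $k/2000$ neighbors in $V(F)\cap W_1$, $|V(F)\cap W_1|\leq v(F)/500$, and
$|T|\geq2v(F)/5$. The last three statements give property~3.

By Theorem~\ref{thm:sample}, with probability at least $1-M/t$ each of the graphs
$H_i[W_0\cap V(H_i)]$ is $Lt$-connected. For each partition of
$\{H_1,\ldots,H_M\}$ into two nonempty classes, fix $k_0$ disjoint paths of $G$
between the two classes, with no internal vertex in $H$. Each path has both ends
in $W_0$ with probability $1/4$, independently of the other paths for that
partition. There are fewer than $2^M$ partitions. So, with probability $1-o(1)$,
each partition has at least $k_0/8\geq Lt$ such paths in $G_0$.

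Fix an outcome with all these properties, and delete a set $Z$ of fewer than $Lt$
vertices from $G_0$. Each set $(W_0\cap V(H_i))\setminus Z$ is still connected,
and for each partition some path survives. Hence $W_0\setminus Z$ lies in one
component of $G_0-Z$. Property~2 follows from Menger's theorem.
\end{proof}

Starting from the system in Claim~\ref{clm:partition}, apply
Lemma~\ref{lem:dichotomy} repeatedly with
\[
  \gamma:=(\log t)^{\eps/4},\qquad\alpha:=c,\qquad\beta:=c/\gamma.
\]
Every $(d,r)$-system that occurs has $t\leq r\leq|T|\leq t\log^6t$. So outcome
(b) occurs at most $\ell$ times, and then outcome (a) occurs. We obtain pairwise
disjoint sets $U_1,\ldots,U_h$ of $b$ vertices, each served by $p$ private sets.
The private sets are pairwise disjoint and avoid $U_1\cup\cdots\cup U_h$, and all
these sets lie in $W_1\cup W_2$. The parameters satisfy
\begin{equation}\label{eq:params}
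  b\geq p\geq\frac{c^{\ell+1}k}{2000}\geq100(L+1)t,
  \qquad
  hb\geq\frac{c\,8^{-\ell}|T|}{20\gamma}.
\end{equation}

Fix $j\in[h]$. Call a vertex of $U_j$ \emph{good} if it has a neighbor in at
least $0.9p$ of the private sets of $U_j$. Each private set misses at most
$b/100$ vertices of $U_j$, so at least $0.9b$ vertices of $U_j$ are good. Choose
$Lt$ good vertices as \emph{entry vertices}. By property~1, they can be matched
to a set $Q_j\subseteq W_0$ of size $Lt$. Designate $\lfloor p/2\rfloor$ of the
private sets of $U_j$ as \emph{connectors}. Any two good vertices of $U_j$ are
both adjacent to at least
\begin{equation}\label{eq:connectors}
  0.8p-\lceil p/2\rceil\geq p/4\geq(L+1)t
\end{equation}
connectors.

Let $B_j$ be the following bipartite minor of $G$. One part consists of the good
vertices of $U_j$ that are not entry vertices. The other part is obtained by
contracting each private set of $U_j$ that is not a connector. Put
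\[
  a:=\min\left\{t,\ \left\lfloor\frac{1}{100C_{\ref{thm:bip}}}
  \sqrt{\frac{pb}{\log t}}\right\rfloor\right\}.
\]
By~\eqref{eq:params}, $a\geq t/\log t$.

\begin{claim}\label{clm:small-minor}
The graph $B_j$ has $a$ pairwise disjoint, pairwise adjacent connected sets, each
containing a good vertex of $U_j$. Moreover, $a<t$.
\end{claim}

\begin{proof}
The first part of $B_j$ has at least $0.9b-Lt\geq b/2$ vertices, each of degree
at least $0.4p$. So $e(B_j)\geq0.2pb$. If $B_j$ had no $K_{a+1}$ minor, then
Theorem~\ref{thm:bip} would give
\[
  e(B_j)\leq3C_{\ref{thm:bip}}a\sqrt{\log t}\sqrt{pb}+2tb\leq0.05pb.
\]
Hence $B_j$ has a $K_{a+1}$ minor, and in particular $a<t$. A branch set that
avoids the first part is a single vertex of the second part, so there is at most
one such branch set.
\end{proof}

Since $a<t$, we have $a^2=\Omega(pb/\log t)$. Combining this
with~\eqref{eq:core}, \eqref{eq:params} and $|T|\geq2v(F)/5$, we find a constant
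$c'>0$, depending only on $\eps$, such that
\[
  h\left(\frac at\right)^2\geq\frac{c'(\log t)^{\eps}}{\gamma\log\log t}
  \geq L(\log t)^{\delta}\geq L\left(\frac ta\right)^{\delta}.
\]
Let $\Gamma$ be obtained from $G_0$ by making each $Q_j$ a clique. By property~2
of Claim~\ref{clm:partition}, Theorem~\ref{thm:linking} applies to these $h$
clique terminals. It gives a $(t,a)$-scheme with connected sets
$X_1,\ldots,X_t$ and index sets $I_1,\ldots,I_h$.

We now enlarge the sets $X_i$, treating each $j\in[h]$ separately. First, add to
$X_i$ the entry vertices of $U_j$ that are matched to $X_i\cap Q_j$, and join
them in a chain by connectors. This uses at most $Lt$ connectors over all $i$.
Next, give each $i\in I_j$ a different set from Claim~\ref{clm:small-minor}, with
its contractions undone. Add this set to $X_i$, together with a connector that
joins one of its good vertices to an entry vertex in $X_i$. This uses at most $t$
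further connectors. By~\eqref{eq:connectors}, all the connectors can be chosen to
be distinct.

Every edge of $\Gamma[X_i]$ that is not in $G$ has now been replaced by a path.
So the enlarged sets are connected in $G$, and they are pairwise disjoint. Any
two indices lie in a common set $I_j$, and hence the enlarged sets are pairwise
adjacent. They form a $K_t$ minor of $G$, a contradiction. This proves the bound
on $e(G)$. The bound on $v(G)$ follows because $G$ has minimum degree at least
$2t$.
\end{proof}

\section{A matching upper bound}\label{sec:tight}

Theorem~\ref{thm:main} shows that the graph in Theorem~\ref{thm:tight} has at
most $t\log^2t$ vertices. This allows us to find $2t$ disjoint connected sets,
each dominating almost the whole graph, in $O(\log\log t)$ rounds. The rounds
adapt the short connector paths of Censor-Hillel, Ghaffari and Kuhn~\cite{CGK}.
We then create the adjacencies by a random choice in the style of
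Thomason~\cite{Thomason}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $C:=C_{\ref{thm:tight}}$ be sufficiently large. As before, we may assume that
$t$ is large. Let $G$ be $k$-connected and $K_t$-minor-free, where
$k\geq Ct(\log\log t)^2$, and suppose that $e(G)>Ct^2\log t$. Put $n:=v(G)$.
Theorem~\ref{thm:main} with $\eps=1$ gives $n\leq t\log^2t$. By
Theorem~\ref{thm:kt}, we can orient $G$ so that all outdegrees are at most
$60t\sqrt{\log t}$.

Put $\rho:=\lceil100\log\log t\rceil$. Independently, place each vertex in one of
$V_1,V_2,V_3$, with probability $1/4$ each, or in one of $W_1,\ldots,W_\rho$,
with probability $1/(4\rho)$ each. By Theorem~\ref{thm:sample} and the Chernoff
bound, the following hold with probability $1-o(1)$:
\begin{itemize}
\item each $G[W_j]$ is $9t$-connected; and
\item every vertex has at least $9t$ neighbors in each $W_j$, and at least $k/8$
neighbors in $V_3$.
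\end{itemize}
The number of edges directed from $V_2$ to $V_1$ has mean $e(G)/16$ and is at
most $e(G)$. It is therefore at least $e(G)/32$ with probability at least $1/32$.
Fix a partition with all these properties. Call a set \emph{dominant} if at most
$t$ vertices of $G$ have no neighbor in it.

\begin{claim}\label{clm:dominant}
There are $2t$ pairwise disjoint dominant connected sets that avoid
$V_1\cup V_2$.
\end{claim}

\begin{proof}
Color $V_3$ independently and uniformly with $4t$ colors. A given vertex has no
neighbor of a given color with probability at most
$\exp(-k/(32t))\leq(\log t)^{-3}$. So each color class fails to be dominant with
probability at most $1/\log t$. At most $t/10$ classes have more than
$10\log^2t$ vertices. Hence there are $u:=3t$ pairwise disjoint dominant sets
$A_1,\ldots,A_u\subseteq V_3$, each of size at most $10\log^2t$.

Let $f_i$ be the number of components of $G[A_i]$. In round $j\in[\rho]$ we add
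vertices of $W_j$ to the sets $A_i$, keeping them disjoint, so that
$\sum_i(f_i-1)$ is multiplied by at most $61/64$. After $\rho$ rounds this sum is
at most $(61/64)^\rho\cdot30t\log^2t\leq t$, which proves the claim.

Consider round $j$. Let $K$ be the vertex set of a component of $G[A_i]$, where
$f_i\geq2$. Let $P$ and $P'$ be the sets of vertices of $W_j$ with a neighbor in
$K$ and in $A_i\setminus K$, respectively. Both have size at least $9t$, so
$G[W_j]$ contains $9t$ disjoint paths from $P$ to $P'$. As $A_i$ is dominant, at
least $8t$ of these paths lie in $P\cup P'$. Each such path contains a vertex of
$P\cap P'$, or an edge $xy$ with $x\in P\setminus P'$ and $y\in P'$. We can thus
fix, for the pair $(i,K)$, either $u$ vertices of $P\cap P'$ or $u$ disjoint edges
$xy$ of this kind. In the second case $K$ is the only component of $G[A_i]$
adjacent to $x$. So, for each $i$, a vertex plays the role of $x$ in at most one
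of the fixed edges.

Independently, make each vertex of $W_j$ \emph{passive} with probability $1/2$,
and otherwise give it a uniformly random color in $[u]$. A vertex of color $i$
joins $A_i$ if it has a neighbor in $A_i$. If $xy$ is a fixed edge for $(i,K)$,
where $x$ is passive and $y$ has color $i$, then $x$ receives a \emph{request}
from $i$. A passive vertex that receives exactly one request, say from $i$, joins
$A_i$. Every added vertex has a neighbor in the old set, so no component is
created.

We show that $K$ is joined to another component with probability at least $3/32$.
If $u$ vertices were fixed for $(i,K)$, then one of them gets color $i$ with
probability at least $1-\mathrm e^{-1/2}$. Suppose that $u$ edges were fixed. For
each of them, $x$ is passive and $y$ has color $i$ with probability $1/(4u)$, and
these $u$ events are independent. Given this event, each other color sends a
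request to $x$ with probability at most $1/(2u)$. So both $x$ and $y$ join $A_i$
with probability at least $1/(8u)$. By the Bonferroni inequality, this happens
for some fixed edge with probability at least
\[
  u\cdot\frac{1}{8u}-\frac{u^2}{2}\cdot\frac{1}{16u^2}=\frac{3}{32}.
\]
Thus, when $f_i\geq2$, the expected new value of $f_i$ is at most $(61/64)f_i$.
Some outcome multiplies $\sum_i(f_i-1)$ by at most $61/64$, as required.
\end{proof}

Put $s:=2t$, and let $T_1,\ldots,T_s$ be the sets from Claim~\ref{clm:dominant}.
For $v\in V_2$, let $d^+(v)$ be its number of outneighbors in $V_1$. Discard the
vertices with $d^+(v)<100s$. They contribute at most
$100sn\leq400t\,e(G)/k\leq e(G)/100$ to $\sum_vd^+(v)$. List the remaining
vertices of $V_2$ in nonincreasing order of $d^+$. Cut the list into blocks
$Z_1,\ldots,Z_q$ of size $4s$ and a final remainder of smaller size. Let $d_h$ be
the least value of $d^+$ on $Z_h$, and put $D:=\sum_hd_h$. The value $d_h$ bounds
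$d^+$ on all later vertices, so
\[
  4sD\geq\frac{e(G)}{32}-\frac{e(G)}{100}-4s\cdot60t\sqrt{\log t}
  \geq\frac{e(G)}{50}.
\]

Color $V_1$ independently and uniformly with $s$ colors. Let $S_i$ be the set of
vertices of color $i$ that have a neighbor in $T_i$. Since $T_i$ is dominant and
$d_h\geq100s$, a vertex of $Z_h$ has no neighbor in $S_i$ with probability at
most
\[
  (1-1/s)^{d_h-t}\leq\exp\left(-\frac{3d_h}{4s}\right).
\]
Call $h$ \emph{good for $i$} if at most $4s\exp(-d_h/(2s))$ vertices of $Z_h$
have no neighbor in $S_i$. By Markov's inequality, this fails with probability at
most $\exp(-d_h/(4s))<1/4$. Hence there is a coloring in which, for at least
$s/2=t$ indices $i$, the sum of $d_h$ over all $h$ that are good for $i$ is at
least $D/2$. Fix this coloring, and assume that these indices include
$1,\ldots,t$.

Independently for each $h$, choose vertices $z_{1,h},\ldots,z_{t,h}\in Z_h$ in
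turn. The vertex $z_{j,h}$ is chosen uniformly among the vertices not chosen
earlier that have a neighbor in $T_j$. There are always at least $4s-2t=3s$
choices. If $h$ is good for $i$, then $z_{j,h}$ has no neighbor in $S_i$ with
probability at most
\[
  \frac43\exp\left(-\frac{d_h}{2s}\right)\leq\exp\left(-\frac{d_h}{4s}\right).
\]
The sets $B_i:=T_i\cup S_i\cup\{z_{i,h}:h\in[q]\}$, for $i\in[t]$, are connected
and pairwise disjoint. For $i\neq j$, the probability that $B_i$ and $B_j$ are
not adjacent is at most
\[
  \exp\left(-\frac{D}{8s}\right)\leq\exp\left(-\frac{e(G)}{6400t^2}\right)<t^{-2}.
\]
So with positive probability $B_1,\ldots,B_t$ are the branch sets of a $K_t$
minor, a contradiction. The bound on $v(G)$ follows from $k\,v(G)\leq2e(G)$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

The first deduction is the one used by Norin and Postle~\cite{NP} for
Theorem~\ref{thm:np-upper}.

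\begin{proof}[Proof of Corollary~\ref{cor:structure}]
In the first statement put $k:=C_{\ref{thm:main}}t$. If $G$ has a vertex of
degree less than $6k$, then this vertex alone is the required set. Otherwise,
Lemma~\ref{lem:coboundary} gives a nonempty set $X$ with at most $3k$ neighbors
outside it, and a $k$-connected minor of $G$ with exactly $|X|$ vertices. Apply
Theorem~\ref{thm:main} or Theorem~\ref{thm:tight} to this minor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
In correspondence coloring each vertex has a list of colors, and each edge
carries a matching of forbidden pairs between the lists of its ends. A colored
vertex thus forbids at most one color at each neighbor. If a set $X$ has at most
$w$ neighbors outside it, we can color $G-X$ first, and so
\begin{equation}\label{eq:dp}
  \chiDP(G)\leq\max\{\chiDP(G-X),\ w+\chiDP(G[X])\}.
\end{equation}
The first inequality of the corollary follows by induction from~\eqref{eq:dp} and
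the first part of Corollary~\ref{cor:structure}.

For the second, greedy coloring and Theorem~\ref{thm:kt} give
$\chiDP(G)=O(t\sqrt{\log t})$. So we may assume that $t$ is large and that
$\omega\leq\log t/\log\log t$. Put
\[
  k:=\left\lceil C_{\ref{thm:tight}}t
  \left((\log\log t)^2+\sqrt{\omega\log\log t}\right)\right\rceil,
  \qquad
  \Delta:=\left\lceil\frac{2C_{\ref{thm:tight}}t^2\log t}{k}\right\rceil.
\]
Then $t\leq\Delta\leq t^2$. By Theorem~\ref{thm:bern} with $r=\omega+3$, every
subgraph of $G$ on at most $\Delta$ vertices has correspondence chromatic number
\[
  O\left(\frac{\omega\Delta\log\log t}{\log t}\right)
  =O\left(\frac{\omega t^2\log\log t}{k}\right)=O(k).
\]
Induction using~\eqref{eq:dp} and the second part of
Corollary~\ref{cor:structure} now gives $\chiDP(G)=O(k)$.
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
The proofs and the text of this paper were produced by an AI system.

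\end{document}
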